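\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\wt{\widetilde}
\def\wh{\widehat}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\CP{\mathbb{CP}_2}
\def\E{\mathcal E}
\def\Hom{\mathrm{Hom}}

\title{Self-Dual 4-Manifolds of Positive Scalar Curvature\\ are Connected Sums up to Homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalafat showed that the connected sum of two unobstructed self-dual 4-manifolds of positive scalar curvature again carries such a metric. We prove a converse on the level of homotopy types, for arbitrary fundamental group and without passing to a cover. Every compact self-dual 4-manifold of positive scalar curvature is homotopy equivalent to a connected sum of complex projective planes and mapping tori of homotopy spherical space forms. The same holds under the weaker assumption of half positive isotropic curvature.

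The proof starts from the Green's operator on anti-self-dual 2-forms of the universal cover. Donaldson's theorem and the action of finite subgroups on the space of ends then determine the homotopy type.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a compact connected oriented Riemannian 4-manifold without boundary, with scalar curvature $s$. The splitting $\Lambda^2=\Lambda^2_+\oplus\Lambda^2_-$ divides the Weyl tensor into two trace-free endomorphisms $W_\pm$, and $g$ is {\em self-dual} if $W_-=0$. Such a manifold has a complex twistor space $Z$ \cite{ahs}. Donaldson and Friedman \cite{DF} used twistor spaces to put self-dual metrics on connected sums, and Kalafat determined the sign of the resulting scalar curvature.

\medskip\noindent
{\bf Theorem} (Kalafat \cite{kal}). {\em If $M_1$ and $M_2$ are compact self-dual 4-manifolds of positive scalar curvature with $H^2(Z_i,\mathcal O(TZ_i))=0$, then $M_1\#M_2$ has a self-dual metric of positive scalar curvature.}
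\medskip

The evident building blocks are $\CP$ and the conformally flat quotients of $S^3\times\R$. One would like to know whether their connected sums exhaust the self-dual manifolds of positive scalar curvature. LeBrun \cite{l86} showed, using the theorems of Donaldson and Freedman, that a simply connected one is homeomorphic to some $n\CP$, where $0\CP=S^4$. The fundamental group was studied by Reznikov \cite{rez}. In the conformally flat case the metric has positive isotropic curvature, and such 4-manifolds were classified by Chen, Tang and Zhu \cite{ctz} using Hamilton's Ricci flow with surgery. That method needs control of both $W_+$ and $W_-$.

We treat all fundamental groups, and use only the inequality
\begin{equation}\label{half}
\frac s6-W_->0\qquad\textnormal{on }\Lambda^2_-.
\end{equation}
This is {\em half positive isotropic curvature} \cite{mw,rs}. It holds for every self-dual metric of positive scalar curvature. By a {\em Swan complex} we mean an oriented 3-dimensional Poincar\'e complex with finite fundamental group. Its universal cover is homotopy equivalent to $S^3$, and the spherical space forms are the basic examples.

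\medskip\noindent
{\bf Theorem \ref{main}.} {\em Let $M$ satisfy (\ref{half}); for instance, let $M$ be self-dual of positive scalar curvature. Put $k=b_1(M)$ and $n=b_2(M)$. Then there is an orientation preserving homotopy equivalence
$$M\simeq T_1\#\cdots\#T_k\#\,n\CP ,$$
where each $T_i$ is the mapping torus of an orientation preserving self-equivalence of a Swan complex.}
\medskip

The main point is that this describes $M$ itself, torsion in $\pi_1$ included, and not merely a finite cover. In particular
$$\pi_1(M)=(C_1\rtimes\Z)*\cdots*(C_k\rtimes\Z)$$
with $C_i$ finite groups of cohomological period 4. So $b_1=0$ forces $M$ to be simply connected, and $b_1=1$ forces $\pi_1(M)$ to have two ends. The proof also gives complete invariants. Write $\mu(M)\in H_4(\pi_1M;\Z)$ for the image of the fundamental class.

\medskip\noindent
{\bf Corollary \ref{invariants}.} {\em Two manifolds $M,M'$ satisfying (\ref{half}) are oriented homotopy equivalent if and only if $b_2(M)=b_2(M')$ and some isomorphism of their fundamental groups takes $\mu(M)$ to $\mu(M')$.}
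\medskip

When the Swan complexes and their monodromies are linear, Kalafat's theorem realizes the homotopy type. For many groups this is automatic, and we obtain an exact converse.

\medskip\noindent
{\bf Corollary \ref{exact}.} {\em Suppose every finite subgroup of $\pi_1(M)$ has order $1$, $2$ or a power of an odd prime. Then the following are equivalent, all equivalences preserving orientation.
\begin{enumerate}
\item $M$ is homotopy equivalent to a manifold satisfying (\ref{half}).
\item $M$ is homotopy equivalent to a self-dual manifold of positive scalar curvature.
\item $M$ is homotopy equivalent to $N\#n\CP$ for some $n\ge0$ and some conformally flat $N$ of positive scalar curvature.
\end{enumerate}}

These results fall short of a full classification in two respects. They do not determine the diffeomorphism type, even when $M$ is simply connected. Also, for general $C_i$, we do not decide whether a non-linear Swan complex or monodromy can actually occur.

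Several of the topological arguments adapt earlier ideas. Studying a definite form over a group ring through finite covers goes back to Friedl, Hambleton, Melvin and Teichner \cite{fhmt}. The action of finite subgroups on ends was used for Poincar\'e complexes by Crisp \cite{crisp} and by Bleile, Bokor and Hillman \cite{bbh}. The latter show that an indecomposable even-dimensional Poincar\'e complex with highly connected universal cover and virtually free group has two ends, provided there are no dihedral subgroups of order greater than 2. Our counting of fixed ends follows the study of pseudofree actions on spheres by Kulkarni \cite{kul} and Edmonds \cite{edm}. The final comparison of homotopy types rests on Hambleton--Kreck \cite{hk} and Baues--Bleile \cite{bb}.

In \S\ref{models} we review the background and the model spaces. The analysis is done in \S\ref{green}--\S\ref{vfree}. The second homotopy group is computed in \S\ref{pitwo} and the fundamental group in \S\ref{finite}. The homotopy type is identified in \S\ref{class}--\S\ref{type}.

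\section{Self-Dual Manifolds and the Model Spaces}\label{models}

Unless stated otherwise $M$ satisfies (\ref{half}). We write $\Gamma=\pi_1(M)$ and $\wt M$ for the universal cover. Homology has integer coefficients by default.

For an anti-self-dual 2-form $\omega$, the Hodge Laplacian satisfies
\begin{equation}\label{weitz}
\Delta\omega=2(d^*d\omega)^-=\nabla^*\nabla\omega+\Big(\frac s3-2W_-\Big)\omega .
\end{equation}
By compactness the last endomorphism is bounded below by a constant $c>0$.

\begin{lem}\label{definite}
Every finite cover of $M$ has positive definite intersection form, and this form has an orthonormal basis over $\Z$. If $\Gamma$ is finite, it is trivial.
\end{lem}

\begin{proof}
By (\ref{weitz}) every finite cover has $b^-=0$. Donaldson's theorem \cite{don}, which holds for any fundamental group, diagonalizes the form. Moreover $\chi-\tau=2-2b_1$ on each finite cover, and $\chi-\tau$ is multiplicative. If $\Gamma$ is finite, this gives $2=2|\Gamma|$.
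\end{proof}

Let $C$ be a finite group with $H^4(C)\cong\Z/|C|$. We say that $C$ has {\em period 4}. Then $H_3(C)\cong\Z/|C|$ and $H_4(C)=0$. We need two classical facts.
\begin{itemize}
\item Every generator of $H_3(C)$ is the fundamental class of a Swan complex $X$ with $\pi_1X=C$ \cite{swan,wall}.
\item An automorphism $\varphi$ of $C$ fixing this class is induced by an orientation preserving self-equivalence of $X$ \cite{hen}.
\end{itemize}
The mapping torus of this self-equivalence is an oriented 4-dimensional Poincar\'e complex with fundamental group $C\rtimes_\varphi\Z$ and $\pi_2=0$. Connected sums of Poincar\'e complexes are taken as in \cite{wall}.

\begin{prop}[Linear Models]\label{linear}
Let $T_1,\dots,T_k$ be mapping tori of orientation preserving isometries of spherical space forms $S^3/C_i$. Then $N=T_1\#\cdots\#T_k$ has a conformally flat metric of positive scalar curvature, and $N\#n\CP$ has a self-dual metric of positive scalar curvature for every $n\geq0$.
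\end{prop}

\begin{proof}
Each $T_i$ is locally isometric to $S^3\times\R$. Connected sums preserve the class of conformally flat manifolds of positive scalar curvature \cite{kob}. A torsion-free normal subgroup of finite index in $\pi_1N$ gives a cover diffeomorphic to a connected sum of copies of $S^1\times S^3$, or to $S^4$ if $k=0$. The group $H^2(Z,\mathcal O(TZ))$ vanishes for this cover by a theorem of Eastwood and Singer \cite[Theorem 8.2]{l04}, and hence for $N$. It also vanishes for LeBrun's metrics of positive scalar curvature on $n\CP$ \cite{l91,l92}. Now apply Kalafat's theorem.
\end{proof}

\section{The Green's Operator on the Universal Cover}\label{green}

On $\wt M$ the operator (\ref{weitz}) is essentially self-adjoint and bounded below by $c$. So it has a bounded inverse $G$ on $L^2(\Lambda^2_-)$, which commutes with $\Gamma$.

\begin{lem}\label{decay}
If $\beta$ is a smooth compactly supported section of $\Lambda^2_-$, then $G\beta$ and all its covariant derivatives lie in $L^1\cap L^2$.
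\end{lem}

\begin{proof}
Let $\Delta_0$ be the Laplacian on functions. Semigroup domination \cite{hsu} gives
$$|e^{-t\Delta}\beta|\le e^{-ct}e^{-t\Delta_0}|\beta| .$$
Integrating in $t$ and over $\wt M$ gives $\|G\beta\|_{L^1}\le c^{-1}\|\beta\|_{L^1}$. Away from the support of $\beta$ we have $\Delta G\beta=0$. There, elliptic estimates bound each derivative of $G\beta$ on a unit ball by the $L^1$ norm of $G\beta$ on the concentric ball of radius 2. The constants are uniform because $M$ is compact. Summing over a cover of bounded multiplicity shows that each derivative is integrable and bounded.
\end{proof}

For a smooth compactly supported 3-form $\theta$ on $\wt M$ define
$$Q\theta=\theta-2\,d\,G\,(d^*\theta)^- .$$
Then $Q\theta\in L^1$ and $dQ\theta=d\theta$. By (\ref{weitz}) we also have $(d^*Q\theta)^-=0$.

\begin{lem}[Vanishing Lemma]\label{vanish}
If $d\theta=0$, then $Q\theta=0$.
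\end{lem}

\begin{proof}
Since $H^3_c(\wt M;\R)\cong H_1(\wt M;\R)=0$, the form $\theta$ has a compactly supported primitive. Hence $Q\theta=d\zeta$, where $\zeta$ and all its derivatives are in $L^2$. Put $\alpha=*Q\theta$. The 2-form $d\alpha$ is self-dual, so Stokes' theorem on the complete manifold $\wt M$ gives
$$\|d\alpha\|_{L^2}^2=\int d\alpha\wedge d\alpha=0 .$$
Thus $d^*d\zeta=0$, and $\|d\zeta\|^2_{L^2}=\langle\zeta,d^*d\zeta\rangle=0$.
\end{proof}

Fix $o\in\wt M$, and a non-negative smooth 4-form $\nu$ of integral 1 supported in the unit ball about $o$. For $\gamma\in\Gamma$ choose a compactly supported $\theta_\gamma$ with $d\theta_\gamma=\gamma_*\nu-\nu$, and put
$$b(\gamma)=Q\theta_\gamma\in L^1(\wt M,\Lambda^3).$$

\begin{prop}\label{cocycle}
We have $b(\gamma\delta)=b(\gamma)+\gamma_*b(\delta)$ and $\|b(\gamma)\|_{L^1}\ge d(o,\gamma o)-2$.
\end{prop}

\begin{proof}
By Lemma \ref{vanish}, $b(\gamma)$ does not depend on the choice of $\theta_\gamma$. Since $\theta_\gamma+\gamma_*\theta_\delta$ is a choice of $\theta_{\gamma\delta}$, the first formula follows. Let $R=d(o,\gamma o)$ and $\rho=\max(R-d(o,\cdot),0)$. This function is 1-Lipschitz with compact support, so
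$$\|b(\gamma)\|_{L^1}\ge\Big|\int d\rho\wedge b(\gamma)\Big|=\Big|\int\rho\,(\gamma_*\nu-\nu)\Big|\ge R-2 .\qedhere$$
\end{proof}

\section{Ends of the Fundamental Group}\label{vfree}

The next lemma is a form of the familiar relation between $\ell^1$-cohomology in degree one and ends; compare \cite{bv}.

\begin{lem}\label{sublinear}
Let $H$ be a finitely generated group with one end, and $\Omega$ a $\sigma$-finite measure space. If $b:H\to L^1(H\times\Omega)$ is a cocycle for the action by left translation, then $\|b(h)\|/|h|\to0$ as the word length $|h|$ tends to infinity.
\end{lem}

\begin{proof}
Put $u_w(x)=b(x^{-1})(1,w)$. For almost every $w\in\Omega$, the cocycle identity gives
$$b(h)(x,w)=u_w(h^{-1}x)-u_w(x)\qquad\textnormal{for all }h,x\in H.$$
With $U_{w,t}=\{u_w>t\}\subset H$ we therefore have
$$\|b(h)\|=\int_\Omega\int_\R|hU_{w,t}\,\triangle\,U_{w,t}|\,dt\,dw .$$
Let $D(w,t)$ be the sum of $|\sigma U_{w,t}\triangle U_{w,t}|$ over a finite symmetric set of generators $\sigma$. Then $D$ is integrable, and the integrand above is at most $|h|D(w,t)$. Wherever $D$ is finite, $U_{w,t}$ is finite or cofinite, because $H$ has one end. At such a point the integrand is bounded independently of $h$. Divide by $|h|$ and apply dominated convergence.
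\end{proof}

\begin{prop}\label{tree}
The group $\Gamma$ acts on a locally finite tree, without inversions, with finite stabilizers and finite quotient. In particular it has a free normal subgroup $F$ of finite index.
\end{prop}

\begin{proof}
By Dunwoody's accessibility theorem \cite{dun}, $\Gamma$ is the fundamental group of a finite graph of groups with finite edge groups, whose vertex groups are finitely generated with at most one end. Since the edge groups are finite, the vertex groups are quasi-isometrically embedded in $\Gamma$.

Suppose a vertex group $H$ has one end. Choose a measurable fundamental domain for $H$ in $\wt M$, and a measurable orthonormal frame of $\Lambda^3$ over it. This identifies the $H$-module $L^1(\wt M,\Lambda^3)$ with some $L^1(H\times\Omega)$, up to an equivalent norm. Proposition \ref{cocycle} says that $\|b(h)\|$ grows at least linearly in $|h|$, contradicting Lemma \ref{sublinear}. So all vertex groups are finite, and the rest is Bass--Serre theory \cite{serre}.
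\end{proof}

We record that $H^j(\Gamma;\Z\Gamma)\cong H^j(F;\Z F)=0$ for $j\ge2$.

\section{The Second Homotopy Group}\label{pitwo}

Let $A=\pi_2(M)=H_2(\wt M)$, with the integer valued intersection form $x\cdot y$ of $\wt M$. The manifold $\wt M/F$ is closed with free fundamental group. It is known that $A$ is then a finitely generated free $\Z F$-module, and that the equivariant intersection form is nonsingular \cite{mk,hil}.

If $F'\subset F$ has finite index, then $H_2(\wt M/F')$ is the module of coinvariants $A_{F'}$, because $H_2(F')=H_3(F')=0$. Its intersection form is
$$\bar x\cdot\bar y=\sum_{\gamma\in F'}x\cdot\gamma y .$$

\begin{lem}\label{basis}
The lattice $A$ is positive definite and has an orthonormal $\Z$-basis, unique up to order and signs.
\end{lem}

\begin{proof}
Since $F$ is residually finite, any given $x\in A$ has non-zero image with the same square in some $A_{F'}$, unless $x=0$. So $A$ is positive definite by Lemma \ref{definite}. Two vectors of square one in $A$ are then orthogonal or equal up to sign. It remains to show that such vectors generate $A$.

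Let $x_1,\dots,x_r$ be a $\Z F$-basis and $\lambda$ the matrix of the equivariant form. Choose $R$ so that $\gamma x_i\cdot\gamma'x_j=0$ whenever $|\gamma^{-1}\gamma'|>R$. Let $B$ be the sum of the absolute values of all the integer coefficients occurring in $\lambda^{-1}$.

Let $F'$ be normal of finite index in $F$. The lattice $A_{F'}$ has the basis $\gamma\bar x_i$, $\gamma\in F/F'$. The inverse of its Gram matrix is obtained from $\lambda^{-1}$ by projection, so it has operator norm at most $B$. Therefore a vector $e\in A_{F'}$ of square one has at most $B$ non-zero coefficients. Its support cannot be divided into two non-empty parts at distance greater than $R$ in $F/F'$, since $e$ would then be a sum of two orthogonal non-zero lattice vectors. Consequently, if $e\cdot\bar x_i\ne0$, the support of $e$ lies within distance $BR$ of the identity.

Now choose $F'$ with no non-trivial element of length at most $(2B+1)R$. Then the span $A_0$ of the $\gamma x_j$ with $|\gamma|\le BR$ maps injectively and isometrically to $A_{F'}$. By Lemma \ref{definite}, $\bar x_i$ is an integer combination of vectors $e$ of square one with $e\cdot\bar x_i\neq0$. All of these lift to $A_0$. So $x_i$ is the same combination of their lifts, which have square one.
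\end{proof}

\begin{prop}\label{free}
There are $e_1,\dots,e_n\in A$, with $n=b_2(M)$, such that the vectors $\gamma e_i$, $\gamma\in\Gamma$, form an orthonormal $\Z$-basis. In particular $A$ is a free $\Z\Gamma$-module.
\end{prop}

\begin{proof}
The group $\Gamma$ permutes the pairs $\{\pm e\}$ of vectors of square one, and we must show that it does so freely. The stabilizer of a pair meets $F$ trivially, so it is finite. If it is non-trivial, it contains an element $\gamma$ of prime order $p$.

Suppose $p=2$. Represent $e$ by a map $f:\Sigma\to\wt M$ of a closed oriented surface, whose projection to $\wt M/\langle\gamma\rangle$ is a generic immersion. Modulo 2, the number $e\cdot\gamma e$ counts the pairs $(a,a')$ with $f(a)=\gamma f(a')$. Exchanging $a$ and $a'$ is a free involution on this set, because $\gamma$ has no fixed points. So $e\cdot\gamma e$ is even, contradicting $\gamma e=\pm e$.

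Suppose $p$ is odd. Then $\gamma$ acts freely on $\wh M=\wt M/F$. After adjusting signs, it permutes the orthonormal basis of $H_2(\wh M)=A_F$, with $u\ge1$ fixed vectors and $v$ orbits of length $p$. The definite manifolds $\wh M$ and $\wh M/\langle\gamma\rangle$ have signatures $u+pv$ and $u+v$. Multiplicativity of the signature gives $u+pv=p(u+v)$, so $u=0$, a contradiction.

Finally, the number of orbits is the dimension of $A\otimes_{\Z\Gamma}\mathbb Q=H_2(M;\mathbb Q)$.
\end{proof}

\section{Finite Subgroups and the Space of Ends}\label{finite}

By Lemma \ref{definite} we may assume in this section and the next that $\Gamma$ is infinite. Let $\E$ be the space of ends of $\wt M$, which is also the space of ends of any tree as in Proposition \ref{tree}. Write $\mathcal C(\,\cdot\,,K)$ for locally constant $K$-valued functions. Poincar\'e duality gives
$$H_4(\wt M)=0,\qquad H_3(\wt M)\cong H^1_c(\wt M)\cong\mathcal C(\E,\Z)/\Z .$$
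For a finite subgroup $H\subset\Gamma$, let $S_H\subset\E$ be the closed set of ends with non-trivial stabilizer in $H$. We write $\wh H^*$ for Tate cohomology \cite{brown}.

\begin{lem}\label{les}
For $K=\Z$ or $\Z/2$ there is an exact sequence
$$\cdots\to\wh H^i(H;K)\to\wh H^i(H;\mathcal C(S_H,K))\to\wh H^{i-4}(H;K)\to\wh H^{i+1}(H;K)\to\cdots$$
in which the first arrow is induced by the inclusion of the constants.
\end{lem}

\begin{proof}
Triangulate $M$. The chain groups $D_j$ of $\wt M$ are free $\Z H$-modules, and so is $A$ by Proposition \ref{free}. Let $Z_j$ and $B_j$ be the cycles and boundaries. We have short exact sequences
$$B_0\to D_0\to\Z,\qquad B_1\to D_1\to B_0,\qquad Z_2\to D_2\to B_1,$$
$$B_2\to Z_2\to A,\qquad Z_3\to D_3\to B_2,\qquad D_4\to Z_3\to H_3(\wt M).$$
All terms are torsion-free, so the sequences stay exact after tensoring with $K$. Dimension shifting gives
$$\wh H^{i}(H;H_3(\wt M)\otimes K)\cong\wh H^{i-4}(H;K).$$

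The group $H$ acts freely on the totally disconnected space $\E-S_H$, with an open and closed fundamental domain. So the kernel of the restriction $\mathcal C(\E,K)\to\mathcal C(S_H,K)$ is an induced module, and restriction is an isomorphism on Tate cohomology. Now take the long exact sequence of
$$0\to K\to\mathcal C(\E,K)\to H_3(\wt M)\otimes K\to0 .\qedhere$$
\end{proof}

\begin{lem}\label{cyclic}
If $H$ is a non-trivial finite cyclic group, then $S_H$ consists of two points, both fixed by $H$.
\end{lem}

\begin{proof}
Let $m=|H|$. The odd Tate groups of $H$ with coefficients in $\Z$ vanish. So Lemma \ref{les} shows that $\wh H^0(H;\mathcal C(S_H,\Z))$ has order $m^2$. If $m$ is prime this group is $\mathcal C(S_H,\Z/m)$, and $S_H$ has two points.

It follows that $S_H$ is finite for every finite subgroup $H$. By Shapiro's lemma,
\begin{equation}\label{shapiro}
\wh H^i(H;\mathcal C(S_H,K))=\bigoplus_{x\in S_H/H}\wh H^i(H_x;K).
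\end{equation}
For cyclic $H$ we obtain $\prod_{x\in S_H/H}|H_x|=m^2$. Let $p$ be a prime dividing $m$. The ends whose stabilizer has order divisible by $p$ are the two ends fixed by the subgroup of order $p$. For the $p$-part of the product to be correct, they must lie in different orbits. So $H$ fixes both. Then every subgroup of prime order fixes this same pair, which is therefore all of $S_H$.
\end{proof}

\begin{thm}[Two Ends Theorem]\label{twoends}
Every non-trivial finite subgroup $H\subset\Gamma$ fixes two ends, acts freely on the others, and has period 4.
\end{thm}

\begin{proof}
By Lemma \ref{cyclic}, each non-trivial element of $H$ fixes exactly two ends. Counting pairs consisting of such an element and one of its fixed ends gives
$$\sum_{x\in S_H/H}\Big(1-\frac1{|H_x|}\Big)=2-\frac2{|H|}.$$
So there are two or three orbits. If there are two, both are fixed points. If there are three, then $|H|>2$ and some stabilizer $H_x$ is generated by an involution $r$. We exclude this possibility.

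\medskip\noindent{\bf Case 1: 4 divides $|H|$.} Then $r$ lies in a subgroup $V$ of order 4, which does not fix $x$. By Lemma \ref{cyclic}, $V$ is not cyclic, so $V\cong\Z/2\times\Z/2$. It exchanges the two fixed ends of $r$, and therefore fixes no end. The counting formula shows that $S_V$ has three orbits, each with stabilizer of order 2. For $j\ge0$ we have $\dim H^j(V;\Z/2)=j+1$. Lemma \ref{les} and (\ref{shapiro}) give, for large $i$,
$$i+2=\dim H^{i+1}(V;\Z/2)\le\dim H^{i-4}(V;\Z/2)+3=i,$$
which is false.

\medskip\noindent{\bf Case 2: $|H|\equiv2$ mod 4.} Then $H$ has a non-trivial subgroup $H'$ of odd order and index 2. If $r$ commuted with some $h\ne1$ in $H'$, the cyclic group $\langle rh\rangle$ would fix $x$ by Lemma \ref{cyclic}, contradicting $|H_x|=2$. So $r$ acts on $H'$ without non-trivial fixed elements, and hence by inversion. Choose $h\in H'$ of prime order $p$, and let $D=\langle r,h\rangle$ be the resulting dihedral group.

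The element $r$ preserves the pair of ends fixed by $h$. It cannot fix them, since $h$ would then fix $x$. So this pair is a single $D$-orbit with stabilizer $\Z/p$. By Lemma \ref{les} with $i=2$, there is an exact sequence
$$\wh H^2(D;\Z)\to\wh H^2(D;\mathcal C(S_D,\Z))\to\wh H^{-2}(D;\Z).$$
The outer groups have order 2, while by (\ref{shapiro}) the middle group contains $\Z/p$. This is again impossible.

\medskip
Thus $S_H$ consists of two fixed points. The first arrow in Lemma \ref{les} is then the diagonal $\wh H^i(H;\Z)\to\wh H^i(H;\Z)^2$. It follows that $\wh H^i(H;\Z)\cong\wh H^{i-4}(H;\Z)$, and in particular $H^4(H)\cong\Z/|H|$.
\end{proof}

\begin{thm}\label{group}
We have $\Gamma=(C_1\rtimes_{\varphi_1}\Z)*\cdots*(C_k\rtimes_{\varphi_k}\Z)$, where $k=b_1(M)$ and the $C_i$ are finite, possibly trivial, groups of period 4.
\end{thm}

\begin{proof}
Let $T$ be a tree as in Proposition \ref{tree}. A non-trivial element of finite order fixes pointwise the line joining its two fixed ends. For each line $L$ arising in this way, let $C_L$ be its pointwise stabilizer, a finite group. Let $T_L$ be the union of the fixed subtrees of the non-trivial elements of $C_L$. It is a subtree containing $L$.

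If $T_L$ and $T_{L'}$ share a vertex, Theorem \ref{twoends} applied to the stabilizer of that vertex gives $L=L'$. So these subtrees are disjoint, and together they contain every vertex and edge with non-trivial stabilizer. Collapse each of them to a point. The result is a tree on which $\Gamma$ acts with finite quotient and trivial edge stabilizers. Its non-trivial vertex stabilizers are the setwise stabilizers $\Gamma_L$ of the lines. Hence $\Gamma$ is a free product of finitely many groups $\Gamma_L$ and a finitely generated free group.

The infinitely many edges of $T_L$ fall into finitely many $\Gamma$-orbits. An element taking one of them to another lies in $\Gamma_L$, so $\Gamma_L$ is infinite. An element reversing $L$ would fix a vertex of $L$. Together with $C_L$ it would generate a finite group that does not fix the ends of $L$, contrary to Theorem \ref{twoends}. So $\Gamma_L/C_L$ is an infinite group of translations, and $\Gamma_L=C_L\rtimes\Z$. Each free factor contributes one to $b_1$.
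\end{proof}

\section{The Fundamental Class}\label{class}

Realize the decomposition of Theorem \ref{group} by the following graph of groups. A central vertex with trivial group is joined, by edges with trivial group, to $k$ vertices with groups $C_i$. At the $i$-th of these there is a loop with edge group $C_i$ and monodromy $\varphi_i$. From now on $T$ is the tree of this graph of groups.

Since $H_4(C_i)=0$, the Mayer--Vietoris sequence gives an isomorphism
\begin{equation}\label{mv}
H_4(\Gamma)\cong\bigoplus_{i=1}^k\ker\big(1-\varphi_{i*}:H_3(C_i)\to H_3(C_i)\big).
\end{equation}
Let $(\mu_1,\dots,\mu_k)$ correspond to $\mu(M)$.

These classes have a geometric description. Choose an equivariant map $\wt M\to T$ transverse to the midpoints of the edges; it is proper. Let $Y_i\subset\wt M$ be the preimage of the midpoint of an edge over the $i$-th loop with stabilizer $C_i$. This is a compact oriented hypersurface on which $C_i$ acts freely, and $\mu_i$ is the class of $Y_i/C_i$.

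\begin{prop}\label{generator}
The class $\mu_i$ generates $H_3(C_i)\cong\Z/|C_i|$.
\end{prop}

\begin{proof}
Drop the index $i$. Let $p$ be a prime dividing $|C|$, let $P\subset C$ have order $p$, and put $V=\wt M/P$. The transfer of $\mu$ to $H_3(P)\cong\Z/p$ is the class of $Y/P$. It suffices to show that this is non-zero, since $\mu$ is then not divisible by $p$.

First, $H_3(V)\to H_3(P)$ is onto. Indeed, in the spectral sequence of the covering $\wt M\to V$, the only possible differential out of $H_3(P)$ lands in $A_P$. That group is torsion-free by Proposition \ref{free}.

Next, $H^1(V;\Z)=0$, so
$$H_3(V)\cong H^1_c(V)\cong\mathcal C(\E,\Z)^P/\Z .$$
Let $\xi_\pm$ be the ends fixed by $P$. An invariant function vanishing at both is of the form $\sum_{\gamma\in P}\gamma v$, because $P$ acts freely on $\E-\{\xi_\pm\}$. The corresponding class in $H_3(V)$ comes from $H_3(\wt M)$, so it dies in $H_3(P)$.

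Up to sign, $[Y/P]$ corresponds to the characteristic function of the set of ends on one side of the chosen edge. This edge lies on the line joining $\xi_-$ to $\xi_+$, so the function takes the values 0 and 1 at these two ends. Hence $H_3(V)$ is generated by $[Y/P]$ and classes that die in $H_3(P)$. The image of $[Y/P]$ must therefore generate $H_3(P)$.
\end{proof}

\section{The Homotopy Type}\label{type}

We use the following theorem of Baues and Bleile \cite{bb}; see also \cite{hk}. Two oriented 4-dimensional Poincar\'e complexes are oriented homotopy equivalent if there is a homotopy equivalence of their second Postnikov stages matching the images of the fundamental classes in $H_4$.

\begin{prop}[Comparison]\label{compare}
Let $X,X'$ be oriented 4-dimensional Poincar\'e complexes with the same finitely generated virtually free fundamental group $\Gamma$, and with $\mu(X)=\mu(X')$. Suppose each $\pi_2$ has an orthonormal $\Z$-basis consisting of $n$ free $\Gamma$-orbits. Then $X$ and $X'$ are oriented homotopy equivalent.
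\end{prop}

\begin{proof}
Identify both second homotopy groups with $A=(\Z\Gamma)^n$ by means of the given bases. Both $k$-invariants lie in $H^3(\Gamma;A)=0$. So the two Postnikov stages can be identified with a single space $\mathcal P$, compatibly with these identifications of $\pi_1$ and $\pi_2$. Let $t,t'\in H_4(\mathcal P)$ be the images of the fundamental classes. We show that $t=t'$.

The universal cover $\wt{\mathcal P}$ is a $K(A,2)$. Its odd homology vanishes, and $H_4(\wt{\mathcal P})$ is the group of symmetric tensors in $A\otimes A$. Since $H_2(\Gamma;A)=0$, the spectral sequence of the covering gives an exact sequence
$$H_4(\wt{\mathcal P})_\Gamma\to H_4(\mathcal P)\to H_4(\Gamma).$$
As $\mu(X)=\mu(X')$, the difference $t-t'$ is the image of a symmetric tensor $y$.

Because $H^2(\Gamma;\Z\Gamma)=H^3(\Gamma;\Z\Gamma)=0$, we have $H^2(\mathcal P;\Z\Gamma)=\Hom_{\Z\Gamma}(A,\Z\Gamma)$. Cap product with a class in $H_4(\mathcal P)$ maps this module to $H_2(\mathcal P;\Z\Gamma)=A$. For $t$ and $t'$ the map is Poincar\'e duality, which is the inverse of the adjoint of the intersection form. The two forms agree, so cap product with $t-t'$ is zero. On the other hand, its matrix in the $\Z$-basis of $A$ is the locally finite sum $\sum_{\gamma\in\Gamma}\gamma y$.

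The symmetric tensors have the $\Z$-basis $e\otimes e$ and $e\otimes e'+e'\otimes e$, where $e\ne e'$ run through the given basis of $A$. The group $\Gamma$ permutes these tensors, without signs and with finite stabilizers. The coefficient of one of them in $\sum\gamma y$ is the order of its stabilizer times the sum of the coefficients of $y$ over its orbit. So all these orbit sums vanish. This says that $y=0$ in the coinvariants, and hence $t=t'$.
\end{proof}

\begin{thm}\label{main}
Let $M$ satisfy (\ref{half}); for instance, let $M$ be self-dual of positive scalar curvature. Put $k=b_1(M)$ and $n=b_2(M)$. Then there is an orientation preserving homotopy equivalence
$$M\simeq T_1\#\cdots\#T_k\#\,n\CP ,$$
where each $T_i$ is the mapping torus of an orientation preserving self-equivalence of a Swan complex.
\end{thm}

\begin{proof}
Decompose $\Gamma$ as in Theorem \ref{group}, with $k=0$ if $\Gamma$ is finite and hence trivial. By Proposition \ref{generator} there is a Swan complex $X_i$ with group $C_i$ and fundamental class $\mu_i$. By (\ref{mv}) the automorphism $\varphi_i$ fixes $\mu_i$, so it is induced by an orientation preserving self-equivalence of $X_i$. Let $T_i$ be the mapping torus. We orient it so that its fundamental class corresponds to $\mu_i$ under (\ref{mv}).

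Put $M'=T_1\#\cdots\#T_k\#n\CP$. Then $\pi_1M'=\Gamma$ and $\mu(M')=\mu(M)$. Since $\pi_2T_i=0$, the lifts of the projective lines form an orthonormal basis of $\pi_2M'$ consisting of $n$ free orbits. Proposition \ref{free} gives such a basis for $\pi_2M$. Now Proposition \ref{compare} applies.
\end{proof}

\begin{cor}\label{invariants}
Two manifolds $M,M'$ satisfying (\ref{half}) are oriented homotopy equivalent if and only if $b_2(M)=b_2(M')$ and some isomorphism of their fundamental groups takes $\mu(M)$ to $\mu(M')$.
\end{cor}

\begin{proof}
Necessity is clear. Sufficiency follows from Propositions \ref{tree}, \ref{free} and \ref{compare}.
\end{proof}

\begin{cor}\label{exact}
Let $M$ be any compact connected oriented 4-manifold such that every finite subgroup of $\pi_1(M)$ has order $1$, $2$ or a power of an odd prime. Then the following are equivalent, all equivalences preserving orientation.
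\begin{enumerate}
\item $M$ is homotopy equivalent to a manifold satisfying (\ref{half}).
\item $M$ is homotopy equivalent to a self-dual manifold of positive scalar curvature.
\item $M$ is homotopy equivalent to $N\#n\CP$ for some $n\ge0$ and some conformally flat $N$ of positive scalar curvature.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (2) implies (1). Assume (1). A periodic group of odd prime power order is cyclic \cite{brown}, so each $C_i$ is $\Z/m$ with $m$ equal to $1$, $2$ or an odd prime power. Every generator of $H_3(\Z/m)$ is the fundamental class of a lens space, so we may take $X_i$ to be one.

Multiplication by $q$ on $\Z/m$ acts on $H_3$ by $q^2$. Since $\varphi_i$ fixes a generator, $q^2\equiv1$ mod $m$, and for these $m$ this forces $q\equiv\pm1$. These two automorphisms are induced by the identity and by complex conjugation on $S^3\subset\mathbb C^2$, which are orientation preserving isometries. So the $T_i$ of Theorem \ref{main} may be taken linear. Proposition \ref{linear} gives both (2) and (3).

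Finally assume (3). The manifold $N$ satisfies (\ref{half}), has the same fundamental group as $M$, and has $b_2=0$ by (\ref{weitz}) applied in both orientations. By what was just proved, it is homotopy equivalent to a connected sum $N'$ of linear mapping tori. Proposition \ref{compare} gives $N\#n\CP\simeq N'\#n\CP$, and Proposition \ref{linear} gives (2).
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ahs} M. F. Atiyah, N. J. Hitchin and I. M. Singer, {\em Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London A 362 (1978).

\bibitem{bb} H.-J. Baues and B. Bleile, {\em Poincar\'e duality complexes in dimension four}, Algebr. Geom. Topol. 8 (2008).

\bibitem{bv} M. E. B. Bekka and A. Valette, {\em Group cohomology, harmonic functions and the first $L^2$-Betti number}, Potential Anal. 6 (1997).

\bibitem{bbh} B. Bleile, I. Bokor and J. A. Hillman, {\em Poincar\'e duality complexes with highly connected universal cover}, Algebr. Geom. Topol. 18 (2018).

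\bibitem{brown} K. S. Brown, {\em Cohomology of Groups}, Springer, 1982.

\bibitem{ctz} B.-L. Chen, S.-H. Tang and X.-P. Zhu, {\em Complete classification of compact four-manifolds with positive isotropic curvature}, J. Differential Geom. 91 (2012).

\bibitem{crisp} J. Crisp, {\em The decomposition of 3-dimensional Poincar\'e complexes}, Comment. Math. Helv. 75 (2000).

\bibitem{don} S. K. Donaldson, {\em The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. 26 (1987).

\bibitem{DF} S. K. Donaldson and R. Friedman, {\em Connected sums of self-dual manifolds and deformations of singular spaces}, Nonlinearity 2 (1989).

\bibitem{dun} M. J. Dunwoody, {\em The accessibility of finitely presented groups}, Invent. Math. 81 (1985).

\bibitem{edm} A. L. Edmonds, {\em Pseudofree group actions on spheres}, Proc. Amer. Math. Soc. 138 (2010).

\bibitem{fhmt} S. Friedl, I. Hambleton, P. Melvin and P. Teichner, {\em Non-smoothable four-manifolds with infinite cyclic fundamental group}, Int. Math. Res. Not. (2007).

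\bibitem{hk} I. Hambleton and M. Kreck, {\em On the classification of topological 4-manifolds with finite fundamental group}, Math. Ann. 280 (1988).

\bibitem{hen} H. Hendriks, {\em Obstruction theory in 3-dimensional topology: an extension theorem}, J. London Math. Soc. 16 (1977).

\bibitem{hsu} H. Hess, R. Schrader and D. A. Uhlenbrock, {\em Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds}, J. Differential Geom. 15 (1980).

\bibitem{hil} J. A. Hillman, {\em Four-Manifolds, Geometries and Knots}, Geom. Topol. Monogr. 5, 2002.

\bibitem{kal} M. Kalafat, {\em Scalar curvature and connected sums of self-dual 4-manifolds}, arXiv:math/0611769.

\bibitem{kob} O. Kobayashi, {\em Scalar curvature of a metric with unit volume}, Math. Ann. 279 (1987).

\bibitem{kul} R. S. Kulkarni, {\em Pseudofree actions and Hurwitz's $84(g-1)$ theorem}, Math. Ann. 261 (1982).

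\bibitem{l86} C. LeBrun, {\em On the topology of self-dual 4-manifolds}, Proc. Amer. Math. Soc. 98 (1986).

\bibitem{l91} C. LeBrun, {\em Explicit self-dual metrics on $\CP\#\cdots\#\CP$}, J. Differential Geom. 34 (1991).

\bibitem{l92} C. LeBrun, {\em Twistors, K\"ahler manifolds, and bimeromorphic geometry I}, J. Amer. Math. Soc. 5 (1992).

\bibitem{l04} C. LeBrun, {\em Curvature functionals, optimal metrics, and the differential topology of 4-manifolds}, arXiv:math/0404251.

\bibitem{mk} T. Matumoto and A. Katanaga, {\em On 4-dimensional closed manifolds with free fundamental groups}, Hiroshima Math. J. 25 (1995).

\bibitem{mw} M. J. Micallef and M. Y. Wang, {\em Metrics with nonnegative isotropic curvature}, Duke Math. J. 72 (1993).

\bibitem{rez} A. G. Reznikov, {\em Fundamental group of self-dual four-manifolds with positive scalar curvature}, arXiv:dg-ga/9503013.

\bibitem{rs} T. Richard and H. Seshadri, {\em Positive isotropic curvature and self-duality in dimension 4}, Manuscripta Math. 149 (2016).

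\bibitem{serre} J.-P. Serre, {\em Trees}, Springer, 1980.

\bibitem{swan} R. G. Swan, {\em Periodic resolutions for finite groups}, Ann. of Math. 72 (1960).

\bibitem{wall} C. T. C. Wall, {\em Poincar\'e complexes I}, Ann. of Math. 86 (1967).

\end{thebibliography}

\end{document}
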